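\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Mat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the scarcity of partition congruences}
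\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $\ell\geq 5$, the partition function vanishes modulo $\ell$ on
many arithmetic progressions. Among progressions of modulus $\ell Q$ with $Q$
prime, however, the only known examples are those implied by Ramanujan's
congruences. Ahlgren, Beckwith and Raum proved that the primes $Q$ which occur
have density zero unless a certain modular form is very sparse modulo $\ell$,
and Ahlgren and Beckwith later showed that this form must then vanish modulo
$\ell$. We give a short proof of both theorems. Its main step compares the
supports of the translates of a sieved generating function at a single cusp.
The tools are the $q$-expansion principle, filtrations in level one, and the
prime number theorem for arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ denote the number of partitions of $n$, so that $p(0)=1$, and let
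$p(x)$ be zero when $x$ is negative or is not an integer. A congruence
$p(mn+\beta)\equiv 0\pmod\ell$ will always be understood to hold for every
$n\in\Z$. The first examples were found by Ramanujan:
\begin{equation}\label{eq:ram}
p(\ell n+\beta)\equiv 0\pmod\ell
\qquad\text{if $\ell\in\{5,7,11\}$ and $24\beta\equiv 1\pmod\ell$.}
\end{equation}
Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{ABo} showed that no
other progression of prime modulus $\ell$ carries a congruence modulo $\ell$.
Larger moduli behave quite differently. For each prime $\ell\geq5$, Ono
\cite{Ono} constructed congruences on progressions of modulus $\ell Q^4$ for
infinitely many primes $Q$. Ahlgren, Allen and Tang \cite{AAT}, following
examples of Atkin \cite{Atkin}, did the same for the modulus $\ell Q^3$.

This paper is concerned with congruences
\begin{equation}\label{eq:cong}
p(\ell Qn+\beta)\equiv 0\pmod\ell,
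\end{equation}
where $Q$ is prime. Here and throughout, $\ell\geq 5$ is a fixed prime. Every
known example of \eqref{eq:cong} is a consequence of \eqref{eq:ram}, and Radu
\cite{Radu2} proved that there are none with $\pfrac{1-24\beta}\ell=1$. For
$\delta\in\{0,-1\}$ we therefore define
\[
S_\delta:=\left\{Q\text{ prime}\ :\ \text{\eqref{eq:cong} holds for some
$\beta$ with }\pfrac{1-24\beta}{\ell}=\delta\right\}.
\]

Write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$, and let
$\eta(\tau):=q^{1/24}\prod_{n\geq1}(1-q^n)$. Ahlgren, Beckwith and Raum
\cite{ABR} formulate their main theorem in terms of a cusp form
$f_{\ell,\delta}$ on $\SL_2(\Z)$ which has the multiplier of $1/\eta$ and
satisfies
\begin{equation}\label{eq:f}
f_{\ell,\delta}=\sum a_{\ell,\delta}(n)q^{\frac n{24}}
\equiv\sum_{\pfrac{-n}\ell=\delta}p\pfrac{n+1}{24}q^{\frac n{24}}\pmod\ell.
\end{equation}
Its weight $k$ is $(\ell^2-2\ell)/2$ if $\delta=0$ and $(\ell^2-2)/2$ if
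$\delta=-1$. For a prime $Q\geq5$, the coefficient of $q^{n/24}$ in its image
under the Hecke operator $T_{Q^2}$ is
\begin{equation}\label{eq:hecke}
a_{\ell,\delta}(Q^2n)
+Q^{k-\frac32}\pfrac{-1}Q^{k-\frac12}\pfrac{12n}Qa_{\ell,\delta}(n)
+Q^{2k-2}a_{\ell,\delta}(n/Q^2).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.4]{ABR}}]\label{thm:ABR}
For every prime $\ell\geq5$ and every $\delta\in\{0,-1\}$, at least one of
these statements holds.
\begin{enumerate}
\item The density of $S_\delta$ in the primes is zero.
\item The number of $n\leq X$ with $a_{\ell,\delta}(n)\not\equiv0\pmod\ell$ is
$O(\sqrt X\log X)$, and $f_{\ell,\delta}\big|T_{Q^2}\equiv0\pmod\ell$ for every
prime $Q\equiv-1\pmod\ell$.
\end{enumerate}
\end{theorem}

If $f_{\ell,\delta}\equiv0\pmod\ell$, then the second statement is clear from
\eqref{eq:hecke}. So Theorem~\ref{thm:ABR} is a consequence of the following
sharper result, which is due to Ahlgren and Beckwith \cite{ABe}. Our purpose is
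to give a short proof of it.

\begin{theorem}\label{thm:main}
Let $\ell\geq5$ be prime and let $\delta\in\{0,-1\}$. If
$f_{\ell,\delta}\not\equiv0\pmod\ell$, then the density of $S_\delta$ in the
primes is zero.
\end{theorem}

\begin{remark}
By \cite{KO} and \cite{ABo}, the hypothesis fails only when $\delta=0$ and
$\ell\in\{5,7,11\}$. This fact is not needed for the proof of either theorem.
\end{remark}

The form $f_{\ell,\delta}$ enters our argument only through the set
\[
\mN_\delta:=\left\{n\in\Z\ :\ \pfrac{-n}\ell=\delta,\ \
p\pfrac{n+1}{24}\not\equiv0\pmod\ell\right\}.
\]
By \eqref{eq:f}, the hypothesis of Theorem~\ref{thm:main} says that
$\mN_\delta$ is not empty. The elements of $\mN_\delta$ are congruent to $-1$
modulo $24$, and they are positive because $\delta\neq1$. A congruence
\eqref{eq:cong} restricts them as follows.

\begin{theorem}\label{thm:local}
Let $\delta\in\{0,-1\}$, and assume that $\mN_\delta\neq\emptyset$. Let
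$Q\nmid6\ell$ be a prime for which \eqref{eq:cong} holds with
$\pfrac{1-24\beta}\ell=\delta$, and put $\ep:=\pfrac{24\beta-1}Q$. Then
$\ep\neq0$, and $\pfrac nQ=-\ep$ for every $n\in\mN_\delta$ which is prime
to~$Q$.
\end{theorem}

\begin{remark}
This statement is also known: it follows from \cite[Theorem~5.4]{Radu1} and
\cite[Theorem~1.5(1)]{ABR}. We prove it without appeal to those results.
\end{remark}

Both earlier proofs of Theorem~\ref{thm:ABR} use a relation between
$f_{\ell,\delta}\big|U_Q$ and $f_{\ell,\delta}\big|V_Q$
\cite[Theorem~1.5(2)]{ABR}, which is extracted from Radu's explicit cusp
expansions in terms of Sali\'e sums. In \cite{ABR} this is combined with the
Shimura correspondence, Galois representations and the large sieve. In
\cite{ABe} it is combined with Dicks' classification \cite{Dicks} of level one
forms of small weight which are supported modulo $\ell$ on finitely many square
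classes. That classification in turn relies on the Hecke congruences of Bruinier
and Ono \cite{BO} and on the Shimura correspondence. None of these results is
required here, and no Gauss sum or Sali\'e sum has to be evaluated.

The proof is organized as follows. Section~\ref{sec:background} states the
standard facts which we use. In Section~\ref{sec:local} we prove
Proposition~\ref{prop:key}, which is the main step. It says that if quadratic
conditions are imposed on $\mN_\delta$ at primes other than $Q$, then the
remaining set is empty or contains both a multiple and a non-multiple of $Q$.
Moving a congruence to another cusp by the $q$-expansion principle is a familiar
device \cite{Bruinier, Radu2, ABR}. The saving here comes from recording only
which exponents occur at that cusp; one matrix factorization then gives both
halves of the proposition. The first half leads to Theorem~\ref{thm:local}. In
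Section~\ref{sec:main} we use the second half, together with a short filtration
argument, to show that infinitely many squarefree parts occur in $\mN_\delta$.
Theorem~\ref{thm:main} follows from a second moment estimate.

\section{Background}\label{sec:background}

Fix a maximal ideal $\lambda$ above $\ell$ in the ring of all algebraic
integers, and let $\mO$ be the localization at $\lambda$. For a Laurent series
$g\in\mO(\!(q)\!)$, we write $\supp(g)$ for the set of exponents whose
coefficients are non-zero modulo $\lambda$.

For $\alpha=\mat abcd\in\SL_2(\R)$ and a function $g$ on the upper half-plane,
define the slash operator of weight $-\frac12$ by
\[
(g|\alpha)(\tau):=(c\tau+d)^{\frac12}g(\alpha\tau),
\]
using the principal square root. We have
$g|(\alpha\alpha')=(g|\alpha)|\alpha'$ whenever one of $\alpha$, $\alpha'$ is
upper triangular with positive diagonal entries. These are the only products
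which will occur. Put $\sigma_x:=\mat1x01$.

We work directly with the generating function
\[
P(\tau):=\frac1{\eta(24\tau)}=\sum_n p\pfrac{n+1}{24}q^n,
\]
which is holomorphic on the upper half-plane and meromorphic at the cusps.
Since $\eta(24\tau)=\sum_{n\geq1}\pfrac{12}nq^{n^2}$, the transformation law for
theta series \cite[Proposition~2.2]{Shimura} gives
\begin{equation}\label{eq:nu}
P|\gamma=\nu(\gamma)P,\qquad \nu(\gamma):=\pfrac{12}d\pfrac cd\ep_d,
\qquad\text{for }\gamma=\Mat abcd\in\Gamma_0(576).
\end{equation}
Here $\ep_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$, and
$\pfrac cd$ is Shimura's extension of the Jacobi symbol. For $c\neq 0$, the map
$d\mapsto\pfrac cd$ is a Dirichlet character modulo $4|c|$. Note that
$\nu(\gamma)^4=1$.

We quote two results on modular forms of integral weight. The first is the
$q$-expansion principle of Deligne and Rapoport
\cite[VII, Corollaire~3.12]{DR} (see also \cite[Theorem~4.8]{Radu2}).

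\begin{proposition}\label{prop:DR}
Let $F$ be a holomorphic modular form of positive integral weight $k$ on
$\Gamma(M)$ whose Fourier coefficients lie in $\Z[e(1/M)]$. Let
$\gamma=\mat abcd\in\SL_2(\Z)$, and assume that every power of $\ell$ which
divides $M$ also divides $c$. Then $(c\tau+d)^{-k}F(\gamma\tau)$ has Fourier
coefficients in $\mO$, and it vanishes modulo $\lambda$ if $F$ does.
\end{proposition}

For the second, let $\widetilde M_k\subseteq\F_\ell[\![q]\!]$ consist of the
reductions of the modular forms of weight $k$ on $\SL_2(\Z)$ with
$\ell$-integral rational coefficients. The filtration $w(G)$ of a non-zero
$G\in\widetilde M_k$ is the least $k'\geq 0$ with $G\in\widetilde M_{k'}$. Let
$\Delta:=\eta^{24}$, let $\Theta:=q\frac d{dq}$, and let $U_\ell$ be the operator
$\sum a(n)q^n\mapsto\sum a(\ell n)q^n$. The following facts are due to Serre and
Swinnerton-Dyer; see \cite[\S3]{SwD} and \cite[\S2.2, Lemmes~1, 2]{Serre}.

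\begin{proposition}\label{prop:filt}
Let $G\in\widetilde M_k$ be non-zero.
\begin{enumerate}
\item We have $w(G)\equiv k\pmod{\ell-1}$.
\item We have $\Theta G\in\widetilde M_{k+\ell+1}$. If $\ell\nmid w(G)$, then
$\Theta G\neq0$ and $w(\Theta G)=w(G)+\ell+1$.
\item We have $G|U_\ell\in\widetilde M_k$. If $G|U_\ell\neq0$, then
$w(G|U_\ell)\leq\ell+(k-1)/\ell$.
\end{enumerate}
\end{proposition}

The next lemma adapts Proposition~\ref{prop:DR} to twists of $P$. Its first part
is the usual twisting computation (compare \cite[Lemma~3.6]{Shimura}).

\begin{lemma}\label{lem:twist}
Let $m\geq1$, let $\phi:\Z/m\Z\to\Z[e(1/m)]$ be any function, and put
\[
P_\phi:=\sum_n\phi(n)\,p\pfrac{n+1}{24}q^n.
\]
Let $\gamma=\mat abcd\in\SL_2(\Z)$.
\begin{enumerate}
\item If $576m^2\mid c$, then $P_\phi|\gamma=\nu(\gamma)P_\psi$, where
$\psi(n):=\phi(d^2n)$.
\item Assume that every power of $\ell$ which divides $m^2$ also divides $c$,
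and that $P_\phi|\gamma\in\mO(\!(q)\!)$. If $P_\phi\equiv0\pmod\lambda$, then
$P_\phi|\gamma\equiv0\pmod\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (1) is linear in $\phi$, so it suffices to treat
$\phi(n)=e(vn/m)$ with $v\in\Z$. Then $P_\phi=P|\sigma_{v/m}$ and
$P_\psi=P|\sigma_{d^2v/m}$. We have
$\sigma_{v/m}\gamma=\gamma'\sigma_{d^2v/m}$, where
\[
\gamma':=\Mat{a+cv/m}{\ b-bcdv/m-cd^2v^2/m^2}{c}{d-cd^2v/m}\in\Gamma_0(576).
\]
Write $c=(24m)^2c_0$. In \eqref{eq:nu} we may replace $c$ by $c_0$, and the
lower right entries of $\gamma$ and $\gamma'$ differ by a multiple of $12c_0$.
Hence $\nu(\gamma')=\nu(\gamma)$, and (1) follows.

By (1), the function $P_\phi^4$ transforms with weight $-2$ on
$\Gamma(576m^2)$. It is meromorphic at the cusps, since $P_\phi$ is a linear
combination of rational translates of $P$. So for large $j$, the product
$\Delta^jP_\phi^4$ is a holomorphic modular form of weight $12j-2$ on this
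group. Under the hypotheses of (2), Proposition~\ref{prop:DR} gives
$\Delta^j(P_\phi|\gamma)^4\equiv0\pmod\lambda$. This proves (2), because Laurent
series over a field have no zero divisors.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We first recover Radu's theorem \cite[Theorem~5.4]{Radu1} that congruences are
preserved under multiplication by squares.

\begin{lemma}\label{lem:radu}
Let $m\geq1$, and let $t$ and $s$ be integers with $(s,m)=1$. If
$p\pfrac{n+1}{24}\equiv0\pmod\ell$ for all $n\equiv t\pmod m$, then the same is
true for all $n\equiv s^2t\pmod m$.
\end{lemma}

\begin{proof}
Let $\phi$ be the indicator function of the class $t$ modulo $m$, and choose
$\gamma=\mat abcd\in\Gamma_0(576m^2)$ with $ds\equiv1\pmod m$. Then
$\psi(n)=\phi(d^2n)$ is the indicator function of the class $s^2t$. Since
$P_\phi\equiv0\pmod\lambda$, Lemma~\ref{lem:twist} gives
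$\nu(\gamma)P_\psi=P_\phi|\gamma\equiv0\pmod\lambda$.
\end{proof}

The following proposition will be used both here and in the next section.

\begin{proposition}\label{prop:key}
Let $A\subseteq\Z$ be a union of residue classes modulo $m$ such that
$s^2A\subseteq A$ whenever $(s,m)=1$. Assume that the set
\[
\mE:=\left\{n\in A\ :\ p\pfrac{n+1}{24}\not\equiv0\pmod\ell\right\}
\]
is not empty, and let $Q\nmid6\ell m$ be prime. Then
\begin{enumerate}
\item some element of $\mE$ is divisible by $Q$, and
\item some element of $\mE$ is not divisible by $Q$.
\end{enumerate}
\end{proposition}

\begin{remark}
The first assertion is a version of \cite[Lemma~3.3]{ABR}. The second is a
version of \cite[Theorem~3.1]{ACR}, and is in the spirit of
\cite[Lemma~II.5.9]{Mazur}.
\end{remark}

\begin{proof}
Put $N:=576m^2$ and $g:=\sum_{n\in A}p\pfrac{n+1}{24}q^n$, so that
$\supp(g)=\mE$. By Lemma~\ref{lem:twist}(1) we have $g|\alpha=\nu(\alpha)g$ for
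all $\alpha\in\Gamma_0(N)$. Define
\[
\gamma:=\Mat10{NQ}1,\qquad g_v:=g|\sigma_{v/Q}\quad(0\leq v<Q).
\]
The first column of $\sigma_{v/Q}\gamma$ has entries $1+Nv$ and $NQ$; let $h_v$
be their greatest common divisor. There is exactly one index $u$ with
$Q\mid1+Nu$, and $u\neq0$. We have $h_u=Q$, while $h_v=1$ for $v\neq u$.

Choose $\gamma_v\in\SL_2(\Z)$ whose first column has entries $(1+Nv)/h_v$ and
$NQ/h_v$. Then $\gamma_v\in\Gamma_0(N)$, and for some $x_v\in\Q$ we have
\[
\sigma_{v/Q}\,\gamma=\gamma_v\Mat{h_v}{x_v}0{1/h_v}.
\]
It follows that
\[
(g_v|\gamma)(\tau)=\nu(\gamma_v)\,h_v^{-\frac12}\,g(h_v^2\tau+h_vx_v).
\]
Roots of unity and $Q^{1/2}$ are units of $\mO$. Therefore
$g_v|\gamma\in\mO(\!(q)\!)$, and
\begin{equation}\label{eq:supports}
\supp(g_v|\gamma)=
\begin{cases}
Q^2\mE&\text{if $v=u$},\\
\mE&\text{if $v\neq u$}.
\end{cases}
\end{equation}
Since $Q\neq\ell$, we may apply Lemma~\ref{lem:twist}(2), with modulus $mQ$ and
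this matrix $\gamma$, to any integral linear combination of the $g_v$.

If no element of $\mE$ is divisible by $Q$, then
$\sum_vg_v\equiv0\pmod\lambda$. Hence
\[
g_u|\gamma\equiv-\sum_{v\neq u}g_v|\gamma\pmod\lambda,
\]
and \eqref{eq:supports} gives $Q^2\mE\subseteq\mE$. So $\mE$ contains a multiple
of $Q$ after all. This proves (1).

If every element of $\mE$ is divisible by $Q$, then
$g_u\equiv g_0\pmod\lambda$. Hence $g_u|\gamma\equiv g_0|\gamma\pmod\lambda$,
and \eqref{eq:supports} gives $Q^2\mE=\mE$. This is impossible for a non-empty
set of non-zero integers, as one sees from an element of least absolute value.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $t:=24\beta-1$. Since $(24,\ell Q)=1$, the congruence \eqref{eq:cong} says
that $p\pfrac{n+1}{24}\equiv0\pmod\ell$ for all $n\equiv t\pmod{\ell Q}$. By the
Chinese remainder theorem, every $n$ with $\pfrac{-n}\ell=\delta$ and
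$\pfrac nQ=\ep$ is congruent modulo $\ell Q$ to $s^2t$ for some $s$ prime to
$\ell Q$. So Lemma~\ref{lem:radu} shows that
\begin{equation}\label{eq:omit}
\pfrac nQ\neq\ep\qquad\text{for all }n\in\mN_\delta.
\end{equation}
Proposition~\ref{prop:key}(1), with $m=\ell$ and
$A=\{n:\pfrac{-n}\ell=\delta\}$, provides a multiple of $Q$ in $\mN_\delta$.
Thus $\ep\neq0$, and the theorem follows from \eqref{eq:omit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Say that two positive integers are in the same \emph{square class} if they have
the same squarefree part, or equivalently if their product is a square. In
addition to Theorem~\ref{thm:local} we need the next result, which is deduced in
\cite{ABe} from the classification in \cite{Dicks}.

\begin{theorem}\label{thm:classes}
Let $\delta\in\{0,-1\}$. If $\mN_\delta$ is not empty, then it meets infinitely
many square classes.
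\end{theorem}

We first explain how this gives the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\geq1$, and use Theorem~\ref{thm:classes} to choose
$n_1,\dots,n_r\in\mN_\delta$ in distinct square classes. If $Q\in S_\delta$ and
$Q\nmid6\ell n_1\cdots n_r$, then by Theorem~\ref{thm:local} the symbols
$\pfrac{n_i}Q$ are all $1$ or all $-1$. Summing over odd primes $Q$, we obtain
\[
r^2\,\#\{Q\in S_\delta: Q\leq X\}
\leq\sum_{Q\leq X}\left(\sum_{i=1}^r\pfrac{n_i}Q\right)^2+O(1)
=\sum_{i,j}\sum_{Q\leq X}\pfrac{n_in_j}Q+O(1).
\]
If $i\neq j$ then $n_in_j$ is not a square. By the prime number theorem for
arithmetic progressions, the right side is therefore $(r+o(1))X/\log X$ as
$X\to\infty$. So the upper density of $S_\delta$ is at most $1/r$ for every $r$.
\end{proof}

It remains to prove Theorem~\ref{thm:classes}. Proposition~\ref{prop:key} says
nothing about divisibility by $\ell$, so one square class must be handled
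separately. For this we follow filtrations under $\Theta$, in the manner of
\cite{KO} and \cite{ABo}.

\begin{lemma}\label{lem:ell}
If $\ell\geq7$ and $\mN_0$ is not empty, then some element of $\mN_0$ is not of
the form $\ell x^2$ with $x\in\Z$.
\end{lemma}

\begin{proof}
Let $G\in\widetilde M_{(\ell^2-1)/2}$ be the reduction of
$\Delta^{(\ell^2-1)/24}\big|U_\ell$. Since
$\Delta^{(\ell^2-1)/24}\equiv\eta(\ell^2\tau)/\eta(\tau)\pmod\ell$, we have
\begin{equation}\label{eq:G}
G\equiv\eta(\ell\tau)\sum_np\pfrac{\ell n+1}{24}q^{\frac n{24}}\pmod\ell.
\end{equation}
As $\mN_0\neq\emptyset$, the series $G$ is non-zero, and it has no constant
term. By parts (1) and (3) of Proposition~\ref{prop:filt}, $w(G)$ is a positive
multiple of $\ell-1$ which is less than $3\ell/2$. Thus $w(G)=\ell-1$. By part
(2) we have $\Theta G\neq0$, so $H:=\Theta^2G$ is a non-zero element of
$\widetilde M_{3\ell+1}$. Part (1) now gives
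\[
w(H)\in\{4,\ \ell+3,\ 2\ell+2,\ 3\ell+1\}.
\]
For $0\leq i\leq\frac{\ell-3}2$, the residue of $w(H)+i(\ell+1)$ modulo $\ell$
therefore lies between $1$ and $\frac{\ell+5}2<\ell$. Applying part (2)
repeatedly, we find that
\begin{equation}\label{eq:grow}
w\big(\Theta^{\frac{\ell-1}2}H\big)=w(H)+\frac{\ell^2-1}2>w(H).
\end{equation}

Suppose now that every element of $\mN_0$ has the form $\ell x^2$. By
\eqref{eq:G}, every exponent $j$ which occurs in $G$ satisfies
$24j\equiv x^2\pmod\ell$ for some $x$. The exponents which occur in $H$ are also
prime to $\ell$, so they satisfy $j^{(\ell-1)/2}\equiv\pfrac{24}\ell\pmod\ell$.
Hence $\Theta^{(\ell-1)/2}H=\pfrac{24}\ell H$, which contradicts
\eqref{eq:grow}.
\end{proof}

To finish, we isolate one square class by means of quadratic conditions. This
device is used in \cite[Proposition~4.1]{Dicks}, where it is credited to Ahlgren
and Boylan.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
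Suppose that $\mN_\delta$ is non-empty and meets only finitely many square
classes. Let $n_0$ be any element of $\mN_\delta$, and let
$n_1,\dots,n_r\in\mN_\delta$ (with $r\geq0$) represent the other classes which
occur. For $1\leq i\leq r$ the integer $n_0n_i$ is not a square, so there is an
odd prime $Q_i$ with $\pfrac{n_0n_i}{Q_i}=-1$. We apply
Proposition~\ref{prop:key} with $m:=\ell Q_1\cdots Q_r$ and
\[
A:=\left\{n\in\Z\ :\ \pfrac{-n}\ell=\delta,\ \
\pfrac n{Q_i}=\pfrac{n_0}{Q_i}\text{ for }1\leq i\leq r\right\}.
\]
The set $\mE=A\cap\mN_\delta$ contains $n_0$. If $n\in\mE$ and $1\leq i\leq r$,
then $\pfrac{nn_i}{Q_i}=-1$, so $n$ is not in the class of $n_i$. Thus all
elements of $\mE$ have the same squarefree part $t$ as~$n_0$.

If a prime $Q\neq\ell$ divided $t$, then it would divide every element of $\mE$.
It would not divide $6\ell m$, since $n_0$ is prime to $6Q_1\cdots Q_r$. This is
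ruled out by Proposition~\ref{prop:key}(2), so $t\in\{1,\ell\}$. Writing
$n_0=tx^2$, we have $(x,6)=1$ and hence $t\equiv n_0\equiv-1\pmod{24}$.
Therefore $t=\ell$ and $\ell\geq23$.

Since $n_0$ was arbitrary, every element of $\mN_\delta$ has the form
$\ell x^2$. In particular $\delta=0$, and we have a contradiction to
Lemma~\ref{lem:ell}.
\end{proof}

\end{document}
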